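# Exact energy decay rates for damped waves in exterior domains under geometric control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact decay rates of the total and local energies of damped waves outside an obstacle, in every dimension $N\ge2$. The damping is only measurable. It may vanish on an unbounded set and may decay like $|x|^{-\alpha}$ with $0\le\alpha<1$, provided a geometric control condition holds. If it has a mean value at infinity, we also obtain the asymptotic profile and the exact constants.

## 1. Introduction

Let $N\ge2$. Let $\mathcal O\subset B_{r_0}$ be the closure of a smooth bounded open set containing $0$, and assume that $\Omega=\mathbb R^N\setminus\mathcal O$ is connected. Put $\Omega_r=\Omega\cap B_r$. We consider real solutions of
$$Pu:=u_{tt}-\Delta u+a(x)u_t=0,\qquad u|_{\partial\Omega}=0,\qquad (u,u_t)|_{t=0}=(u_0,u_1)\in H^1_0\times L^2 .$$
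The total and local energies are
$$E(u;t)=\tfrac12\int_\Omega|\nabla_{t,x}u|^2,\qquad E_r(u;t)=\tfrac12\int_{\Omega_r}|\nabla_{t,x}u|^2\quad(r\ge r_0).$$
As usual, we assume that $\partial\Omega$ has no contact of infinite order with its tangent lines, so that the generalized geodesic flow is well defined and continuous.

### 1.1. Known results

Aloui, Ibrahim and Khenissi [AIK] assume that $a\ge 0$ is smooth, satisfies the geometric control condition (GCC), and equals $1$ outside a ball. For compactly supported data they prove
$$E_r=O(t^{-N}),\qquad \|u\|_{L^2}^2=O(t^{-N/2}),\qquad E=O\big(t^{-\min(1+N/2,\,3N/4)}\big).$$
For $a\equiv1$ the first bound is due to Dan and Shibata [DS]. The best related results that we know are the following.

- For weighted data, $E=O(t^{-2})$ when $a$ is bounded below near infinity. This is due to Ikehata [I] for star-shaped obstacles and to Daoulatli [D] under GCC.
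- For $a\equiv1$ in the exterior of a disc, Ikeda, Sobajima, Taniguchi and Wakasugi [ISTW] prove $E=O(t^{-2}\log^{-2}t)$. The logarithm comes from the Dirichlet heat kernel [GS].
- Without an obstacle and under GCC, solutions are compared with heat flows by Nishiyama [N] when $a$ is bounded below near infinity, and by Joly and Royer [JR] when $a$ is asymptotically periodic. See [AKR] for systems.
- Król, Latushkin and Tomilov [KLT] allow degenerate damping, also in exterior domains. For matched data they compare $u$ with a solution of $av_t=\Delta v$, with error $O(t^{-1})$, or $O(t^{-2})$ under further range conditions. They show that $v$ dominates the error for specially constructed, slowly decaying solutions.
- For regular, everywhere positive damping with $|x|^\alpha a(x)\to a_0>0$ and $0\le\alpha<1$, one has $E=O(t^{-1-\frac{N-\alpha}{2-\alpha}+\delta})$ for every $\delta>0$, together with parabolic approximations. See Todorova and Yordanov [TY] and Sobajima and Wakasugi [SW1–3]. For $a=|x|^{-\alpha}$ and suitable data, [SW1] also proves a lower bound for the parabolic solution.

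### 1.2. New results

Fix $0\le\alpha<1$ and put $\rho=\langle x\rangle^{-\alpha}$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. Our standing assumption is:

> **(H)** The function $a$ is measurable and $c_0\rho\,1_\omega\le a\le C_0\rho$, where $c_0>0$ and $\omega\subset\Omega$ is open. There are $T_0,\varepsilon_0>0$ such that every generalized geodesic of length $T_0$ meets the set $Y=\{z\in\overline\Omega: B(z,\varepsilon_0)\cap\Omega\subset\omega\}$.

The hypotheses of [AIK] imply (H) with $\alpha=0$ and $\omega=\{a>1/n\}$ for some $n$. Indeed, the open sets $\{z:\overline B(z,1/n)\subset\{a>1/n\}\}$ increase to $\{a>0\}$, and the geodesics starting in $\overline{\Omega_{r_0+2}}$ form a compact family. Hypothesis (H) is much weaker. For example, $a$ may vanish outside the union of $\Omega_{r_0+1}$ and an arbitrarily thin uniform neighbourhood of the hyperplanes $\{x_i\in\mathbb Z\}$.

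Let $h>0$ be the harmonic function in $\Omega$ that vanishes on $\partial\Omega$ and satisfies
$$h(x)=h_\infty(|x|)+O(|x|^{-1}),\qquad h_\infty(r)=\begin{cases}1,&N\ge3,\\ \log r+c_\Omega,&N=2.\end{cases}$$
Its existence is classical. Define
$$M=M(u)=\int_\Omega h\,(au_0+u_1),\qquad \beta=\frac1{2-\alpha},\qquad\gamma=\frac{N-\alpha}{2-\alpha},$$
$$\ell(t)=\begin{cases}1,&N\ge3,\\ \beta\log(1+t),&N=2,\end{cases}\qquad\qquad m(t)=t^{-\gamma}\ell(t)^{-2}.$$
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and
$$\|f\|_\rho=\|\rho^{1/2}f\|,\qquad \|f\|_{1/\rho}=\|\rho^{-1/2}f\|,\qquad \|u\|_{\mathcal H}=\|u_0\|_{H^1}+\|u_1\|.$$
Let $\mathcal S_R$ be the space of solutions with data supported in $\overline{B_R}$. Fix $r\ge r_0$, and let $Q(u;t)$ denote any of the three seminorms
$$\frac{\|u(t)\|_\rho}{m(t)^{1/2}},\qquad \Big(\frac{tE(u;t)}{m(t)}\Big)^{1/2},\qquad \frac{E_r(u;t)^{1/2}}{m(t)} .$$

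**Theorem 1 (exact rates).** *Assume (H). There are $c,C>0$, and for each $R$ a constant $C_R$, such that for all $u\in\mathcal S_R$ and $t\ge1$,*
$$c|M|-C_R\,\ell(t)t^{-\beta}\|u\|_{\mathcal H}\ \le\ Q(u;t)\ \le\ C|M|+C_R\,\ell(t)t^{-\beta}\|u\|_{\mathcal H}.$$
*In particular, if $M\neq0$, then for large $t$*
$$\|u(t)\|_\rho^2\asymp M^2m(t),\qquad E(u;t)\asymp M^2m(t)/t,\qquad E_r(u;t)\asymp M^2m(t)^2 .$$
*If $M=0$, all three rates improve by the factor $\ell(t)^2t^{-2\beta}$.*

**Theorem 2 (exact constants).** *Assume (H), and extend $b(x)=|x|^\alpha a(x)$ by zero to $\mathbb R^N$. Suppose that $b(L\,\cdot)$ converges weak-$*$ in $L^\infty(\mathbb R^N)$ to a constant $\kappa>0$ as $L\to\infty$. Put*
$$G(t,x)=At^{-\gamma}\exp\Big(-\frac{\kappa\beta^2|x|^{2-\alpha}}t\Big),\qquad A=\frac{\kappa^{\gamma-1}\beta^{2\gamma-1}}{|\mathbb S^{N-1}|\,\Gamma(\gamma)},\qquad I_r=\int_{\Omega_r}|\nabla h|^2 .$$
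*Then, for $u\in\mathcal S_R$, as $t\to\infty$,*
$$\Big\|u(t)-\frac{M\,G(t)}{\ell(t)}\Big\|_\rho=o\big(m(t)^{1/2}\big),\qquad \frac{u(t)}{m(t)}\to AMh\ \text{ in }H^1(\Omega_r),$$
$$\frac{tE(u;t)}{m(t)}\to\gamma\,2^{-\gamma-2}AM^2,\qquad \frac{E_r(u;t)}{m(t)^2}\to\tfrac12A^2M^2I_r .$$

The extra hypothesis holds if $b$ has a positive limit at infinity. It also holds if, outside a ball, $b$ is periodic or almost periodic with positive mean.

**Theorem 3 (data without compact support).** *Assume (H) with $\alpha=0$, and suppose that*
$$\mathcal N(u):=\|u\|_{\mathcal H}+\int_\Omega(1+h)(|u_0|+|u_1|)<\infty .$$
*Then $Q(u;t)\le C\mathcal N(u)$ for $t\ge1$, and*
$$c|M|\le\liminf_{t\to\infty} Q(u;t)\le\limsup_{t\to\infty} Q(u;t)\le C|M|.$$
*Theorem 2 also holds for such data.*

In the special setting of [AIK], with $M\ne0$, the results compare as follows.

| Quantity | Upper bound from [AIK], [D] | Asymptotic equivalent |
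|---|---|---|
| $E$, $N=2$ | $t^{-2}$ | $M^2/(8\pi t^2\log^2t)$ |
| $E_r$, $N=2$ | $t^{-2}$ | $M^2I_r/(2\pi^2t^2\log^4t)$ |
| $E$, $N=3$ | $t^{-9/4}$ | $\frac38(8\pi)^{-3/2}M^2t^{-5/2}$ |
| $E$, $N\ge4$ | $t^{-1-N/2}$ | $\frac N8(8\pi)^{-N/2}M^2t^{-1-N/2}$ |
| $E_r$, $N\ge3$ | $t^{-N}$ | $\frac12M^2I_r(4\pi t)^{-N}$ |

Beyond these improvements, the main novelty is that the two-sided bounds require no regularity, positivity, limit or periodicity of the damping at infinity. For $\alpha>0$ they also have no $\delta$-loss. The restriction $\alpha<1$ is natural: for $\alpha=1$ the rate depends on the size of $a$ [ITY], and for $\alpha>1$ the energy need not decay [Mo].

**Method.** We use neither resolvent expansions nor Duhamel comparison with a heat flow. Geometric control gives a weighted maximal regularity estimate for the wave equation itself. This lets us adapt three classical parabolic ideas:

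- the Nash–Moser route to upper bounds, through a mean value inequality and the identity $p_{2t}(x,x)=\|p_t(x,\cdot)\|^2$;
- lower bounds from conservation of mass and moment bounds;
- the rescaling method of Kamin and Vázquez.

Implicit constants may depend on $\Omega,a,r,R$ and on orders of derivatives or moments. They do not depend on time or on the solution.

## 2. Maximal regularity

We use one microlocal result, the propagation theorem for semiclassical measures [GL, L, B]. It is also used in [AIK].

**Propagation theorem.** *Let $\Omega'$ be $\Omega$ or $\mathbb R^N$, and let $\tau_n\to\infty$. Let $v_n\in H^2_{loc}(\overline{\Omega'})$ vanish on $\partial\Omega'$, be bounded in $L^2_{loc}(\overline{\Omega'})$, and satisfy $\tau_n^{-1}(\Delta+\tau_n^2)v_n\to0$ in $L^2_{loc}(\overline{\Omega'})$. Then the support of any semiclassical measure of $(v_n)$ is invariant under the generalized flow. In particular, if $v_n\to0$ in $L^2_{loc}(U\cap\overline{\Omega'})$ for an open set $U$ met by every generalized geodesic, then $v_n\to0$ in $L^2_{loc}(\overline{\Omega'})$.*

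The next lemma is a weighted exterior version of the estimates of Burq and Joly [BJ].

**Lemma 4.** *For all $\tau\in\mathbb R$ and all complex-valued $v\in H^2\cap H^1_0(\Omega)$,*
$$\|v\|_\rho\lesssim\|\sqrt a\,v\|+\langle\tau\rangle^{-1}\|(\Delta+\tau^2)v\|_\rho .\tag{2.1}$$

*Proof.* We first prove the unweighted estimate
$$\|v\|\lesssim\|v\|_{L^2(\omega)}+\langle\tau\rangle^{-1}\|(\Delta+\tau^2)v\|.\tag{2.2}$$
If it fails, there are $\tau_n\ge0$ and $v_n$ with $\|v_n\|=1$ and $\|g_n\|\le1/n$, where
$$g_n=1_\omega|v_n|+\langle\tau_n\rangle^{-1}|(\Delta+\tau_n^2)v_n|.$$
Extend $v_n$ and $g_n$ by zero. For a suitable dimensional constant $C_N$ there are points $z_n$ with
$$\int e^{-|x-z_n|}\big(|v_n|^2+n^2g_n^2\big)\,dx\le C_N\int_{B(z_n,1)}|v_n|^2 .$$
Otherwise, integrating the reverse inequality over all centres gives a contradiction. Renormalize $v_n$ so that the last integral equals $1$, and pass to a subsequence.

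If $(z_n)$ is bounded, let $\Omega'=\Omega$ and let $U$ be the $\varepsilon_0$-neighbourhood of $Y$.

If $|z_n|\to\infty$, translate $z_n$ to the origin, cut off at distance $|z_n|/2$, and let $\Omega'=\mathbb R^N$. Along a subsequence, the $1$-Lipschitz functions $\operatorname{dist}(\cdot+z_n,Y)$ converge locally uniformly. By (H), the zero set of the limit meets every closed segment of length $T_0$. Let $U$ be the $\varepsilon_0/2$-neighbourhood of that zero set.

In both cases:

- $v_n$ is bounded in $L^2_{loc}(\overline{\Omega'})$, and no subsequence tends to zero there;
- $\langle\tau_n\rangle^{-1}(\Delta+\tau_n^2)v_n\to0$ in $L^2_{loc}(\overline{\Omega'})$;
- $v_n\to0$ in $L^2_{loc}(U\cap\overline{\Omega'})$.

By the propagation theorem, $(\tau_n)$ must be bounded, so we may assume $\tau_n\to\tau$. By Caccioppoli's inequality and Rellich's theorem, a subsequence converges in $L^2_{loc}(\overline{\Omega'})$ to a nonzero solution of $(\Delta+\tau^2)v=0$. This solution is analytic in the connected set $\Omega'$ and vanishes on $U\cap\Omega'$, a contradiction. This proves (2.2).

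Now let $\theta=(K^2+|x|^2)^{-\alpha/4}$ with $K\ge1$, and let $f=(\Delta+\tau^2)v$. Uniformly in $K$ we have $|\nabla\theta|+|\Delta\theta|\lesssim\theta/K$. Testing the equation with $\theta^2\bar v$ gives $\|\theta\nabla v\|\lesssim\langle\tau\rangle\|\theta v\|+\|\theta f\|$. Hence (2.2), applied to $\theta v$, gives
$$\|\theta v\|\lesssim\|\theta v\|_{L^2(\omega)}+\langle\tau\rangle^{-1}\|\theta f\|+K^{-1}\|\theta v\|.$$
Fix $K$ large enough to absorb the last term. Since $\theta^2\asymp\rho$, (2.1) follows. ∎

**Proposition 5.** *Let $v$ be the finite-energy Dirichlet solution of $Pv=F$ with zero initial data. Then, uniformly in $t>0$,*
$$E(v;t)+t^{-1}\|v(t)\|_\rho^2+\int_0^t\|v_t\|_\rho^2\,ds\lesssim\int_0^t\|F\|_{1/\rho}^2\,ds .\tag{2.3}$$

*Proof.* Replace $F$ by zero after time $t$. Then $v$ has bounded energy, and its $L^2$ norm grows at most linearly. For $\lambda=\mu+i\tau$ with $0<\mu\le1$, the Laplace transforms satisfy $(-\Delta+\lambda a+\lambda^2)\hat v=\hat F$. Pairing with $\lambda\hat v$ and taking real parts gives
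$$|\lambda|^2\|\sqrt a\,\hat v\|^2+\mu|\lambda|^2\|\hat v\|^2\le\|\hat F\|_{1/\rho}\|\lambda\hat v\|_\rho .$$
Also $|(\Delta+\tau^2)\hat v|\le|\hat F|+|\lambda|(a+2\mu)|\hat v|$ and $|\lambda|\le\langle\tau\rangle$. Thus (2.1) yields
$$\|\lambda\hat v\|_\rho^2\lesssim\|\hat F\|^2+|\lambda|^2\|\sqrt a\,\hat v\|^2+\mu^2|\lambda|^2\|\hat v\|^2\lesssim\|\hat F\|^2_{1/\rho}+\|\hat F\|_{1/\rho}\|\lambda\hat v\|_\rho .$$
So $\|\lambda\hat v\|_\rho\lesssim\|\hat F\|_{1/\rho}$. Plancherel's theorem and the limit $\mu\to0$ bound the third term in (2.3). The other two terms are controlled by
$$E(v;t)\le\int_0^t\|F\|_{1/\rho}\|v_t\|_\rho\,ds,\qquad \|v(t)\|_\rho^2\le t\int_0^t\|v_t\|_\rho^2\,ds.\qquad∎$$

## 3. Each time derivative gains a factor $1/t$

Call $g:[1,\infty)\to(0,\infty)$ a *gauge* with constant $D$ if $g(s)\le Dg(t)$ whenever $1/4\le s/t\le4$. Put
$$[u](t)^2=t^{-1}\int_{t/2}^t\|u(s)\|_\rho^2\,ds.$$
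For $u\in\mathcal S_R$, finite speed of propagation gives
$$\rho^{-1}\lesssim t^\alpha\quad\text{on }\operatorname{supp}u(s),\qquad 0\le s\le t,\quad t\ge1.\tag{3.1}$$

**Lemma 6.** *Let $u\in\mathcal S_R$ and let $g$ be a gauge. Suppose that $\|u\|_{\mathcal H}\le g(1)$ and that $[u]\le g$ on $[1,T]$. Then*
$$\|u(t)\|_\rho+t^{1/2}E(u;t)^{1/2}+t\,[u_t](t)\lesssim g(t),\qquad1\le t\le T .$$
*The constant depends on $g$ only through $D$, and does not depend on $T$.*

*Proof.* Let $4\le t\le T$. Choose $\chi(s)$ equal to $0$ for $s\le t/4$ and to $1$ for $s\ge t/2$, with $|\chi^{(j)}|\lesssim t^{-j}$. Then $P(\chi u)=2\chi'u_t+(\chi''+a\chi')u$ is supported in $t/4\le s\le t/2$. By (3.1),
$$\|P(\chi u)\|_{1/\rho}^2\lesssim t^{\alpha-2}\|u_t\|^2+t^{-2}\|u\|_\rho^2 .$$
Since the energy is nonincreasing, (2.3) gives
$$E(u;t)+t[u_t](t)^2\le C_1t^{\alpha-1}E(u;t/4)+C_1t^{-1}g(t)^2 .\tag{3.2}$$

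Let $\Theta=\sup_{1\le t\le T}tE(u;t)/g(t)^2$, which is finite. Choose $t_1\ge4$ with $4C_1D^2t_1^{\alpha-1}\le1/2$. For $t\le t_1$ we have $E(u;t)\le g(1)^2\lesssim g(t)^2/t$. For $t\ge t_1$, (3.2) gives $tE(u;t)/g(t)^2\le\Theta/2+C_1$. Hence $\Theta\lesssim1$.

Now (3.2) gives $t[u_t](t)\lesssim g(t)$; for $t\le4$ this follows directly from the energy inequality. Finally, the fundamental theorem of calculus gives $\|u(t)\|_\rho\lesssim[u](t)+t[u_t](t)$. ∎

The lemma can be iterated with multiples of the gauges $t^{-j}g$. Suppose that $[u]\lesssim g$ on $[1,T]$, and that $\partial_t^ju\in\mathcal S_R$ with $\|\partial_t^ju\|_{\mathcal H}\lesssim g(1)$ for $j\le n$. Then
$$\|\partial_t^ju(t)\|_\rho+t^{1/2}E(\partial_t^ju;t)^{1/2}\lesssim t^{-j}g(t),\qquad j\le n,\quad 1\le t\le T.\tag{3.3}$$

The moment $\int_\Omega h(au+u_t)$ is independent of time for $u\in\mathcal S_R$. Indeed, its derivative is $-\int\nabla h\cdot\nabla u$. This vanishes because $h$ is harmonic and $u(t)\in H_0^1$ has bounded support.

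The next lemma reduces the problem to solutions that are smooth in time.

**Lemma 7.** *There are $k\in\mathbb N$ and $\psi\in C_c^\infty(0,k)$ with the following properties. For $u\in\mathcal S_R$ let*
$$w(t)=\Pi u(t):=\int\psi(s)u(t+s)\,ds.$$
*Then $M(w)=M(u)$. For every $j$ we have $\partial_t^jw\in\mathcal S_{R+k}$ and $\|\partial_t^jw\|_{\mathcal H}\lesssim\|u\|_{\mathcal H}$. Moreover,*
$$Q(u-w;t)\lesssim t^{-1}\|u\|_{\mathcal H},\qquad t\ge1 .$$

*Proof.* Take $\phi\in C_c^\infty(0,1)$ with integral $1$, and set
$$Ju(t)=\int_0^1\phi(s)u(t+s)\,ds,\qquad J_1u(t)=-\int_0^1\Big(\int_s^1\phi\Big)u(t+s)\,ds .$$
These operators commute, map $\mathcal S_R$ boundedly into $\mathcal S_{R+1}$, and satisfy $\partial_tJ_1=I-J$. Fix an integer $k\ge\gamma+3$ and put $\Pi=I-(I-J)^k$. Its kernel $\psi$ is smooth and has integral $1$, which proves all assertions but the last.

Let $z=J_1^ku$, so that $u-w=\partial_t^kz$. For $j\le k$, the solution $\partial_t^jz=(I-J)^jJ_1^{k-j}u$ belongs to $\mathcal S_{R+k}$ and has norm $\lesssim\|u\|_{\mathcal H}$. Also $\|z(t)\|\lesssim(1+t)\|u\|_{\mathcal H}$. Apply (3.3) to $z$ with the gauge $t\|u\|_{\mathcal H}$:
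$$\|(u-w)(t)\|_\rho+t^{1/2}E(u-w;t)^{1/2}\lesssim t^{1-k}\|u\|_{\mathcal H}\le t^{-\gamma-2}\|u\|_{\mathcal H}.$$
This implies the last assertion. ∎

By the equation, $\partial_t^jw(t)\in H^2\cap H_0^1$ for every $j$.

## 4. The solution inside the diffusive ball

**Lemma 8.** *Let $w=\Pi u$, let $t$ be large, and put $L=t^\beta$. Suppose that $\|\partial_t^jw(t)\|_\rho\le\eta t^{-j}$ for $0\le j\le2N+2$. Then there is a number $\Lambda(t)$, independent of $r$, with $|\Lambda(t)|\lesssim\eta\,m(t)^{1/2}$, such that*
$$|\partial_t^jw(t)|\lesssim\eta\,t^{-\gamma/2-j}\quad\text{on }\Omega_L,\qquad j=0,1,2,\tag{4.1}$$
$$|w(t,x)-\Lambda(t)h(x)|\lesssim\eta\,t^{-\gamma/2}\langle x\rangle/L\quad\text{on }\Omega_{L/2},\tag{4.2}$$
$$\|w(t)-\Lambda(t)h\|_{H^1(\Omega_r)}+\|w_t(t)\|_{L^2(\Omega_r)}\lesssim\eta\,t^{-\gamma/2-\beta}.\tag{4.3}$$

*Proof.* Normalize so that $\eta t^{-\gamma/2}=1$. Note that $L^{2-\alpha}=t$, $L^{N-\alpha}=t^\gamma$ and $L\le t$. Since $\alpha<1$, we can fix $p>N$ with $|y|^{-\alpha}\in L^p(B_2)$.

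*Step 1: boundedness.* Let $V_j(y)=t^j|\partial_t^jw(t,Ly)|$, extended by zero. Then $\|V_j\|_{L^2(B_2)}\lesssim1$ for $j\le2N+2$.

For $f\in H^2\cap H_0^1(\Omega)$, the zero extension satisfies Kato's inequality $-\Delta|f|\le1_\Omega|\Delta f|$ in $\mathbb R^N$. To see this, test $\Delta f$ against $\varphi f/\sqrt{f^2+\epsilon^2}$ with $0\le\varphi\in C_c^\infty(\mathbb R^N)$ and let $\epsilon\to0$. Since $\Delta\partial_t^jw=a\,\partial_t^{j+1}w+\partial_t^{j+2}w$, we obtain
$$-\Delta V_j\le F_j:=C|y|^{-\alpha}(V_{j+1}+V_{j+2})\quad\text{in }B_2 .$$

Suppose that $V_{j+1}$ and $V_{j+2}$ are $O(1)$ in $L^q(B_s)$, where $q\ge2$ and $s\le2$. Then $F_j$ is $O(1)$ in $L^{q_1}(B_s)$, where $1/q_1=1/q+1/p<1$. Let $\Phi$ be the Newtonian potential of $F_j1_{B_s}$, and put $1/q_2=\max(1/q-1/N,0)$. Since $1/q_1-1/q_2<2/N$, Young's inequality shows that $\Phi$ is $O(1)$ in $L^{q_2}(B_s)$.

The function $V_j-\Phi$ is subharmonic in $B_s$ and is $O(1)$ in $L^1(B_s)$. It is therefore bounded above on smaller balls, and $V_j$ is $O(1)$ in $L^{q_2}$ there. After at most $N$ such steps, $V_0,V_1,V_2\lesssim1$ on $B_{3/2}$. This proves (4.1). By elliptic regularity, $w(t)$ is continuous on $\overline{\Omega_L}$.

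*Step 2: comparison with $h$.* Let $z$ solve $\Delta z=1_\Omega\Delta w(t)$ in the full ball $B_L$, with $z=w(t)$ on $\partial B_L$. By (4.1), the function $z(Ly)$ has bounded boundary values and Laplacian $O(|y|^{-\alpha})$. The $W^{2,p}$ estimate gives $|z|\lesssim1$ and $|\nabla z|\lesssim1/L$ on $B_{L/2}$.

Set $\Lambda=z(0)/h_\infty(L)$, so that $|\Lambda|\lesssim1/\ell(t)$. The function
$$w-\Lambda h-(z-z(0))$$
is harmonic in $\Omega_L$. On $\partial\Omega$ it equals $z(0)-z=O(1/L)$. On $\partial B_L$ it equals $\Lambda(h_\infty(L)-h)=O(1/L)$. The maximum principle now gives (4.2).

On $\Omega_{r+1}$, the function $w-\Lambda h$ and its Laplacian are both $O(1/L)$, and the function vanishes on $\partial\Omega$. Caccioppoli's inequality and (4.1) give (4.3). ∎

## 5. Upper bounds

For two solutions $u,v$, consider
$$\int_\Omega\big(a\,u(t)v(s)+u_t(t)v(s)+u(t)v_t(s)\big).$$
Its derivatives in $t$ and in $s$ both equal $\int\big(u_t(t)v_t(s)-\nabla u(t)\cdot\nabla v(s)\big)$. It therefore depends only on $t+s$, and we denote it by $\mathcal B_{u,v}(t+s)$. Evaluating $\mathcal B_{w,w}(2t)$ at $(t,t)$ and at $(2t,0)$ gives the *doubling identity*
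$$\int_\Omega\big(aw(t)^2+2w(t)w_t(t)\big)=\int_\Omega\Big(\big(aw(0)+w_t(0)\big)w(2t)+w(0)w_t(2t)\Big).\tag{5.1}$$

**Proposition 9.** *For $u\in\mathcal S_R$ and $t\ge1$,*
$$Q(u;t)\lesssim|M|+\ell(t)t^{-\beta}\|u\|_{\mathcal H}.$$

*Proof.* Normalize $\|u\|_{\mathcal H}=1$, and put $w=\Pi u$. Define
$$g(t)=|M|\,m(t)^{1/2}+t^{-\gamma/2-\beta},\qquad Z(T)=1+\sup_{1\le t\le T}\frac{\|w(t)\|_\rho}{g(t)} .$$
The function $g$ is a gauge whose constant does not depend on $M$, and $g(1)\ge1$. The trivial bound $\|w(t)\|\lesssim1+t$ gives $Z(T)\lesssim T^{\gamma+2}$. Applying (3.3) with the gauge $Z(T)g$ and taking $T=t$, we get
$$\|\partial_t^jw(t)\|_\rho+t^{1/2}E(\partial_t^jw;t)^{1/2}\lesssim t^{-j}Z(t)g(t).\tag{5.2}$$

Let $t$ be large, and write $Z=Z(2t)$ and $g=g(t)$. Use (2.1) with $\tau=0$, together with $\Delta w=aw_t+w_{tt}$:
$$\|w(t)\|_\rho^2\lesssim\int aw(t)^2+t^{-2}Z^2g^2.\tag{5.3}$$
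By (3.1) and (5.2), $\big|\int ww_t\big|\lesssim t^{\alpha-1}Z^2g^2$. On the right of (5.1), use (4.3) at time $2t$, on a ball containing the support of the data of $w$. This gives
$$\int aw(t)^2=M\Lambda(2t)+O\big(Zg\,t^{-\gamma/2-\beta}+t^{\alpha-1}Z^2g^2\big),\qquad|\Lambda(2t)|\lesssim Zg\,m(t)^{1/2}.\tag{5.4}$$
By the definition of $g$, (5.3) and (5.4) imply
$$\|w(t)\|_\rho^2/g(t)^2\lesssim Z(2t)+t^{\alpha-1}Z(2t)^2 .$$

Since $\alpha<1$, and since the trivial bound covers bounded times, for every $\epsilon>0$ we obtain
$$Z(T)\le C_\epsilon+\epsilon Z(2T)\qquad(T\ge1).$$
Take $\epsilon=2^{-\gamma-3}$ and iterate. Because $\epsilon^nZ(2^nT)\to0$, we conclude that $Z(T)\le2C_\epsilon$.

Now (5.2) bounds $\|w\|_\rho$ and $E(w;t)$, and Lemma 8 gives $E_r(w;t)^{1/2}\lesssim g\,m^{1/2}$. Thus $Q(w;t)\lesssim g/m^{1/2}=|M|+\ell(t)t^{-\beta}$. Lemma 7 transfers this bound to $u$. ∎

## 6. Lower bounds and proof of Theorem 1

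Fix once and for all a solution $u_*$ with compactly supported data and $M(u_*)=1$. **In Sections 6 and 7, $w=\Pi u_*$.** We have shown that $Z$ is bounded. So (5.2)–(5.4) and (4.3) give
$$\|\partial_t^jw(t)\|_\rho+t^{1/2}E(\partial_t^jw;t)^{1/2}\lesssim t^{-j}m(t)^{1/2},\tag{6.1}$$
$$\|w(t)\|_\rho^2\lesssim\int aw(t)^2+o(m(t)),\qquad\int aw(t)^2=\Lambda(2t)+o(m(t)),\tag{6.2}$$
$$\|w(t)-\Lambda(t)h\|_{H^1(\Omega_r)}+\|w_t(t)\|_{L^2(\Omega_r)}=o(m(t)).\tag{6.3}$$

We first show that $w$ is concentrated in $|x|\lesssim t^\beta$. Let $\sigma=\langle x\rangle^{1-\alpha/2}$ and
$$X_n(t)=\|\sigma^nw(t)\|_\rho^2+t\,\|\sigma^n\nabla_{t,x}w(t)\|^2 .$$

**Lemma 10.** *For every $n\ge0$ and $t\ge1$, $X_n(t)\lesssim t^nm(t)$.*

*Proof.* Let $\Theta_j=\sup_{1\le t\le T}X_j(t)/(t^jm(t))$, which is finite by finite speed of propagation. By (6.1), $\Theta_0\lesssim1$. Hölder's inequality then gives $\Theta_j\lesssim\Theta_n^{j/n}$ for $j\le n$. It therefore suffices to treat $n\ge\gamma+3$.

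Let $W=\zeta\sigma^n$, where $\zeta$ is smooth, vanishes on the support of the data of $w$, and equals $1$ near infinity. Then
$$|\nabla W|\lesssim\rho^{1/2}\sigma^{n-1},\qquad|\Delta W|\lesssim\rho\,\sigma^{n-2}.$$
The function $Ww$ has zero initial data, and $P(Ww)=-2\nabla W\cdot\nabla w-w\Delta W$. Thus (2.3) gives
$$X_n(t)\lesssim X_0(t)+tX_{n-1}(t)+t\Big(1+\int_1^t\big(s^{-1}X_{n-1}(s)+X_{n-2}(s)\big)ds\Big).$$
For $n\ge\gamma+3$ we have $1+\int_1^ts^{n-2}m(s)\,ds\lesssim t^{n-1}m(t)$. Hence
$$\Theta_n\lesssim1+\Theta_{n-1}+\Theta_{n-2}\lesssim1+\Theta_n^{1-1/n}.$$
So $\Theta_n\lesssim1$, uniformly in $T$. ∎

Put $L=t^\beta$ and $\Xi=1+|x|/L$. Since $\sigma^2/t=(\langle x\rangle/L)^{2-\alpha}$, Lemma 10 gives, for every $n$,
$$\|\Xi^nw(t)\|_\rho+t^{1/2}\|\Xi^nw_t(t)\|\lesssim m(t)^{1/2}.\tag{6.4}$$
Moreover $h\lesssim\ell(t)\,\Xi$, $\|\Xi^{-N}\|_\rho\lesssim t^{\gamma/2}$ and $\|\Xi^{-N}\|\lesssim L^{N/2}$. The Cauchy–Schwarz inequality therefore yields
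$$\int h|w_t|\lesssim\ell\,L^{N/2}t^{-1/2}m^{1/2}=L^{\alpha-1}\to0\tag{6.5}$$
and
$$\int ha|w|\lesssim m^{-1/2}\|\Xi^{N+1}w\|_\rho\le m^{-1/2}\|w\|_\rho^{1/2}\|\Xi^{2N+2}w\|_\rho^{1/2}\lesssim\big(m^{-1/2}\|w\|_\rho\big)^{1/2}.$$

**The weighted $L^2$ norm.** Since $\int h(aw+w_t)=1$ at all times, the last two bounds give $\|w(t)\|_\rho^2\gtrsim m(t)$ for large $t$.

**The total energy.** We have $\operatorname{div}(\rho x)\ge(N-\alpha)\rho$ and $\rho|x|\le\rho^{1/2}\sigma$. Integration by parts and Lemma 10 give
$$(N-\alpha)\|w\|_\rho^2\le2\|\sigma w\|_\rho\|\nabla w\|\lesssim(tm)^{1/2}\|\nabla w\| .$$
Hence $E(w;t)\gtrsim m(t)/t$.

**The local energy.** By (6.2) and the first lower bound, $\Lambda(t)\gtrsim m(t)$ for large $t$. Since $I_r>0$, (6.3) gives $E_r(w;t)\gtrsim m(t)^2$.

*Proof of Theorem 1.* We have $Q(w;t)\le C$ for $t\ge1$, and $Q(w;t)\ge c$ for $t\ge t_*$. Since $w$ is fixed, the constants $c,C,t_*$ do not depend on $R$. For $u\in\mathcal S_R$ we have $|M|\lesssim\|u\|_{\mathcal H}$, and the solution $u-Mw$ has zero moment. By Proposition 9,
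$$Q(u-Mw;t)\le C_R\,\ell(t)t^{-\beta}\|u\|_{\mathcal H}.\tag{6.6}$$
The triangle inequality proves the upper bound for $t\ge1$ and the lower bound for $t\ge t_*$. On $[1,t_*]$ the lower bound becomes trivial after enlarging $C_R$. ∎

## 7. Proof of Theorem 2

By (6.6) and Poincaré's inequality in $\Omega_r$, it suffices to treat $u=w$.

Let $d\nu=|y|^{-\alpha}dy$ on $\mathbb R^N$, and let $\mathcal V=\{f\in L^2(\nu):\nabla f\in L^2\}$. The space $C_c^\infty(\mathbb R^N\setminus\{0\})$ is dense in $\mathcal V$: truncate the values of $f$, cut off at infinity, and use that a point has zero capacity when $N\ge2$.

Direct computation shows that $G(s)\in\mathcal V$ and
$$\kappa|y|^{-\alpha}G_s=\Delta G,\qquad\kappa\int G(s)\,d\nu=1,\qquad\kappa\int G(s)^2\,d\nu=A(2s)^{-\gamma}.\tag{7.1}$$
With $L=T^\beta$, define
$$v_T(s,y)=T^\gamma\ell(T)\,w(Ts,Ly),$$
extended by zero. We show that $v_T\to G$ as $T\to\infty$.

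**Step 1: compactness.** By (6.1) and (6.4), for $Ts\ge1$,
$$s^j\|\partial_s^jv_T\|_{L^2(\nu)}+s^{1/2}\|\nabla v_T\|_{L^2}+\big\|(1+|y|/s^\beta)^nv_T\big\|_{L^2(\nu)}\lesssim\Big(\frac{m(Ts)}{m(T)}\Big)^{1/2}.\tag{7.2}$$
The right side tends to $s^{-\gamma/2}$, locally uniformly in $s>0$. By (4.1), for each fixed $s$ the functions $v_T(s)$ and $\partial_sv_T(s)$ are bounded on $|y|<s^\beta$, uniformly in large $T$.

These bounds control the origin and infinity, and Rellich's theorem applies on annuli. By the Arzelà–Ascoli theorem, every sequence $T\to\infty$ has a subsequence along which $v_T\to v$ in $C_{loc}((0,\infty);L^2(\nu))$. Since $\partial_s^2v_T$ is bounded, the convergence holds in $C^1_{loc}$. The limit inherits the bounds above.

**Step 2: the limit equation and its mass.** On $\Omega/L$,
$$L^{2\alpha-2}\partial_s^2v_T+b(Ly)|y|^{-\alpha}\partial_sv_T=\Delta v_T .$$
The derivative $\partial_sv_T$ converges strongly, and $b(L\,\cdot)$ converges weak-$*$. We can therefore pass to the limit against test functions supported away from $0$. By density,
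$$\kappa\int v_s\varphi\,d\nu+\int\nabla v\cdot\nabla\varphi=0\qquad(\varphi\in\mathcal V).\tag{7.3}$$
The same identity holds for $G$. Near $0$, $\Delta v(s)=\kappa|y|^{-\alpha}v_s$ belongs to $L^p$ for some $p>N$. Hence $v(s)$ is continuous near $0$.

Conservation of the moment and (6.5) give
$$\int\frac{h(Ly)}{\ell(T)}\,b(Ly)\,v_T(s)\,d\nu\to1 .$$
The factor $h(Ly)/\ell(T)$ is $O(1+|y|)$ and tends to $1$ for $y\ne0$. By (7.2), its product with $v_T(s)$ tends to $v(s)$ in $L^1(\nu)$. Therefore $\kappa\int v(s)\,d\nu=1$.

**Step 3: uniqueness.** Let $f=v-G$. By (7.3), $\int f(s)f(s')\,d\nu$ depends only on $s+s'$. Also $\int f(\epsilon)\,d\nu=0$ for every $\epsilon>0$. Consequently
$$\big\|f\big(\tfrac{s+\epsilon}2\big)\big\|_{L^2(\nu)}^2=\int f(\epsilon,y)\big(f(s,y)-f(s,0)\big)\,d\nu .$$
By the limiting form of (7.2), $f(\epsilon)$ is bounded in $L^1(\nu)$. As $\epsilon\to0$, it tends to zero in $L^1(\nu)\cap L^2(\nu)$ outside every neighbourhood of $0$. Since $f(s)$ is continuous at $0$, the right side tends to zero. Hence $f=0$, and the whole family $v_T$ converges to $G$ in $C^1_{loc}((0,\infty);L^2(\nu))$.

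**Step 4: conclusions.** Convergence at $s=1$ gives the first assertion of the theorem. Together with (7.1), it also gives
$$\frac1{m(T)}\int aw(T)^2=\int b(Ly)\,v_T(1)^2\,d\nu\to2^{-\gamma}A,$$
$$-\frac T{m(T)}\int aw(T)w_t(T)=-\int b(Ly)\,v_T(1)\,\partial_sv_T(1)\,d\nu\to\gamma\,2^{-\gamma-1}A .$$
The first limit and (6.2) show that $\Lambda(t)/m(t)\to A$. Both local assertions then follow from (6.3).

Finally, the equation gives
$$2E(w;t)=-\int aww_t+\int(w_t^2-ww_{tt}).$$
By (3.1) and (6.1), the last integral is $O(t^{\alpha-2}m)=o(m/t)$. The second limit above now gives the asymptotics of $E$. ∎

## 8. Proof of Theorem 3

Let $\alpha=0$. We first prove $Q(u;t)\le C\mathcal N(u)$ for $u\in\mathcal S_R$, with $C$ independent of $R$.

In Sections 3 and 4, the radius $R$ entered the constants only through (3.1), which is now trivial. Also, Step 1 of Lemma 8 now applies to balls with any centre, so (4.1) holds on all of $\Omega$. Under the hypothesis of that lemma, we claim that
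$$|w(t)|+|w_t(t)|\lesssim\eta\,m(t)^{1/2}(1+h)\quad\text{on }\Omega .\tag{8.1}$$
For $N\ge3$ this is (4.1). For $N=2$ we have $1+h\asymp\log(2+|x|)$. If $|x|\ge L/2$, then $1+h\gtrsim\ell(t)$, and (4.1) suffices. If $|x|<L/2$, use (4.1) for $w_t$, and use (4.2) for $w$, together with $\langle x\rangle/L\lesssim\log(2+|x|)/\ell(t)$.

Normalize $\mathcal N(u)=1$, let $w=\Pi u$, and repeat the proof of Proposition 9 with $g=m^{1/2}$. Estimates (5.2) and (5.3) are unchanged. In place of (5.1), use
$$\int\big(aw(t)^2+2w(t)w_t(t)\big)=\mathcal B_{w,w}(2t)=\int\psi(s)\,\mathcal B_{w,u}(2t+s)\,ds .$$
Evaluate $\mathcal B_{w,u}(2t+s)$ at the pair of times $(2t+s,0)$. By (8.1), it is $O(Z(3t)m(t))$ for large $t$. Hence
$$\|w(t)\|^2/m(t)\lesssim Z(3t)+t^{-1}Z(3t)^2 .$$
The same iteration, now with $\epsilon=3^{-\gamma-3}$, shows that $Z$ is bounded. As before, Lemmas 7 and 8 then give $Q(u;t)\le C\mathcal N(u)$.

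Compactly supported data are dense for the norm $\mathcal N$, so this bound holds whenever $\mathcal N(u)<\infty$. The functional $M$ is continuous for $\mathcal N$, and the constants $c,C$ of Theorem 1 do not depend on $R$. The remaining assertions therefore follow from Theorems 1 and 2 by approximation. ∎
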